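\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\e{\epsilon}
\def\ol{\overline}
\def\ddb{\sqrt{-1}\partial\bar\partial}

\begin{document}

\title[Complete hyperbolic domains and negative curvature]{Complete hyperbolic domains without complete metrics of negative holomorphic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kobayashi asked whether a complete hyperbolic manifold carries a complete Hermitian metric with holomorphic sectional curvature bounded above by a negative constant. We show that the answer is no for bounded domains in $\C^n$, for every $n\ge2$. Our domain is hyperconvex, and its boundary is smooth and strictly pseudoconvex except at one point. It contains a divergent path which has finite length in every Finsler metric of holomorphic curvature at most $-1$, and even in every such jet metric of any order. We also give an explicit unbounded Stein domain in $\C^2$ which is complete hyperbolic and has no Finsler metric of holomorphic curvature at most $-1$, complete or not.
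\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the converse of the Ahlfors--Schwarz lemma for domains in $\C^n$. We first describe the metrics that will be considered.

Write $\D_r=\{|\zeta|<r\}\subset\C$ and $\D=\D_1$. Let $M\subset\C^n$ be a domain and let $k\ge1$. A {\it $k$-jet pseudometric} on $M$ is an upper semicontinuous function $F:M\times(\C^n)^k\to[0,\infty)$ such that
\begin{equation}\label{e-homog}
F(z;cv_1,c^2v_2,\dots,c^kv_k)=|c|\,F(z;v_1,\dots,v_k)\qquad(c\in\C).
\end{equation}
For a holomorphic map $f$ from a plane domain to $M$, put
$$
\lambda_f=F(f;f',\dots,f^{(k)}).
$$
The {\it length} of the holomorphic arc $f|_{[0,b]}$ is $\int_0^b\lambda_f(s)\,ds$. We say that $F$ has {\it curvature at most $-1$} if, for every holomorphic immersion $f$, either $\lambda_f\equiv0$, or $\log\lambda_f$ is subharmonic and
\begin{equation}\label{e-curv}
\Delta\log\lambda_f\ge\lambda_f^2
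\end{equation}
in the sense of distributions.

A {\it Finsler metric} is a $1$-jet pseudometric which is positive on nonzero vectors. Suppose a Hermitian metric has holomorphic sectional curvature bounded above by a negative constant. By the Gauss equation, a constant multiple of its norm is then a Finsler metric of curvature at most $-1$, see \cite{Wu1973}. The definition also covers continuous Hermitian metrics whose curvature is negative in the sense of currents. Typical $k$-jet pseudometrics are $(\sum_i|Q_i|^2)^{1/(2m)}$, where the $Q_i$ are finitely many jet differentials of order $k$ and weighted degree $m$, see \cite{GG,Demailly}.

A complex manifold is {\it hyperbolic} if its Kobayashi pseudodistance is a distance, and {\it complete hyperbolic} if this distance is also complete. By the Ahlfors--Schwarz lemma, a (complete) Hermitian manifold with holomorphic sectional curvature bounded above by a negative constant is (complete) hyperbolic \cite{GR,Kobayashi}. In 1970, Kobayashi \cite{Kobayashi} asked whether the converse holds. Demailly \cite{Demailly} found a counterexample among projective surfaces. It contains a compact curve which is too singular for its genus, and it led him to propose jet metrics as a substitute for Hermitian ones.

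For bounded domains the problem is of a different nature. There are no compact curves, and a metric with holomorphic sectional curvature at most $-1$ always exists, by restriction from a large ball. The whole question is whether the metric can be chosen complete. Wu \cite{Wu1993} introduced an invariant Hermitian metric which is complete on complete hyperbolic manifolds, and Cheung and Kim \cite{CK} verified the curvature bound for it on convex Thullen domains. Recently, Broder and Gaussier \cite{BG} constructed complete K\"ahler metrics with bisectional curvature at most $-1$ on bounded strictly pseudoconvex domains with $C^2$ boundary (see also \cite{Bakkacha}), on bounded pseudoconvex domains in $\C^2$ with real-analytic boundary, and on bounded analytic polyhedra. In the opposite direction, complete hyperbolic domains need not be Carath\'eodory complete, see \cite{JPbook}, and there are obstructions to negatively {\it pinched} curvature \cite{Yang,BGZ}. The first fact concerns one particular metric, and the obstructions use a lower curvature bound. To our knowledge, Kobayashi's question has remained open for bounded domains. We answer it as follows.

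\begin{thm}\label{t-main}
For every $n\ge2$ there are a bounded domain $\Omega\subset\C^n$ with $0\in\partial\Omega$, and a path $\sigma$ in $\Omega$ which consists of a sequence of holomorphic arcs and converges to $0$, with the following properties.
\begin{enumerate}
\item $\Omega$ is a connected component of $\{\rho<0\}$, where $\rho$ is a continuous plurisubharmonic exhaustion function of $\C^n$. The boundary of $\Omega$ is smooth and strictly pseudoconvex at every point other than $0$.
\item $\Omega$ is complete hyperbolic.
\item For every $k\ge1$, the path $\sigma$ has finite length in every $k$-jet pseudometric on $\Omega$ of curvature at most $-1$.
\end{enumerate}
In particular, $\Omega$ has no complete K\"ahler, Hermitian or Finsler metric with holomorphic curvature bounded above by a negative constant.
\end{thm}

\begin{rem}
By the result of \cite{BG} quoted above, at least one exceptional boundary point is necessary. The restriction $n\ge2$ is necessary by uniformization. We do not address weakly pseudoconvex domains whose boundary is smooth everywhere.
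\end{rem}

By (1), $\Omega$ is hyperconvex. Hence its Bergman metric is complete \cite{BP,Herbort}, and it has a complete K\"ahler-Einstein metric \cite{MY}. By (2), its Wu metric is complete \cite{Wu1993}. We therefore obtain:

\begin{cor}
The Bergman, K\"ahler-Einstein and Wu metrics of $\Omega$ are complete, and none of them has holomorphic curvature bounded above by a negative constant.
\end{cor}

If we drop boundedness, then the version of Kobayashi's question without completeness also fails for Stein domains. The next example is an affine counterpart of Demailly's surface.

\begin{thm}\label{t-cubic}
The Stein domain
$$
M=\{(x,y)\in\C^2:\ |y^2-x^3-y^3|<\tfrac1{10}\}
$$
is complete hyperbolic, and it has no Finsler metric of curvature at most $-1$.
\end{thm}

The domain in Theorem \ref{t-main} is a thin neighbourhood of an infinite chain of analytic discs, each of which has a cusp of high multiplicity. The Kobayashi distance along a thin neighbourhood of such a disc is governed by its normalization, so crossing each disc costs a definite amount. A negatively curved metric, on the other hand, is forced by the cusp to be exponentially small on half of the disc. The use of singular curves against negative curvature is due to Demailly \cite{Demailly}. Pseudoconvex neighbourhoods of chains of discs were used by Rosay \cite{Rosay} and by Jarnicki and Pflug \cite{JP} to produce domains which are {\it not} complete hyperbolic. Here the neighbourhood has to be chosen so that completeness holds.

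Section 2 contains the estimate at a cusp. In Section 3 we construct the chain, its neighbourhood and the function $\rho$. Theorem \ref{t-main} is proved in Section 4 and Theorem \ref{t-cubic} in Section 5. The appendix records the form of the Ahlfors lemma and the completeness criterion that we use.

\section{An a priori estimate at a cusp}

The constant in the following estimate depends neither on the metric nor on the domain.

\begin{lma}\label{l-cusp}
Let $F$ be a $k$-jet pseudometric of curvature at most $-1$ on a domain $M\subset\C^n$. Let $f:\D_{3/4}\to M$ be holomorphic and an immersion away from $0$. Suppose $f(\zeta)-f(0)=O(|\zeta|^m)$ for an integer $m>k$. Then
$$
\lambda_f(\zeta)\le13\left(\tfrac34\right)^{\frac mk-1}\qquad\text{for }0<|\zeta|\le\tfrac12.
$$
\end{lma}

\begin{proof}
Let $\nu=\frac mk-1>0$. For small $\zeta\ne0$ put $r=|\zeta|^\nu<1$. For $1\le l\le k$ we have
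$$
|f^{(l)}(\zeta)|\le C|\zeta|^{m-k}=Cr^k\le Cr^l.
$$
So the points $(f(\zeta);r^{-1}f'(\zeta),\dots,r^{-k}f^{(k)}(\zeta))$ stay in a compact subset of $M\times(\C^n)^k$. On this set $F$ is bounded, by upper semicontinuity. From \eqref{e-homog} we get
\begin{equation}\label{e-vanish}
\lambda_f(\zeta)\le C'|\zeta|^\nu\quad\text{near }0,
\end{equation}
where $C'$ depends on $F$ and $f$.

We may assume $\lambda_f\not\equiv0$ on the punctured disc. By \eqref{e-vanish}, $\log\lambda_f$ extends to a subharmonic function on $\D_{3/4}$. Its Laplacian has nonnegative mass at $0$, so \eqref{e-curv} holds on the whole disc. Lemma \ref{l-ahlfors} gives
$$
\lambda_f\le\frac{3/2}{9/16-4/9}<13\quad\text{on }|\zeta|=\tfrac23.
$$
The function $\log\lambda_f-\nu\log|\zeta|$ is subharmonic on the punctured disc, and it is bounded above near $0$ by \eqref{e-vanish}. By the maximum principle, $\lambda_f(\zeta)\le13(3|\zeta|/2)^\nu$ for $0<|\zeta|\le\frac23$. This proves the lemma.
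\end{proof}

\section{Construction of the domain}

We identify $\C^2$ with $\C^2\times\{0\}\subset\C^n$ and write $z'=(z_3,\dots,z_n)$. If $n=2$, the terms containing $z'$ are omitted.

Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,9]$ and $\chi=0$ on $[16,\infty)$. Choose $0<a\le\frac1{64}$ so small that on $\C^n$
\begin{equation}\label{e-a}
a\,\ddb\big(\chi(|z|^2)(|z|^2-4)\big)\ge-\tfrac12\ddb|z|^2.
\end{equation}
Then choose an integer $m_0\ge13$ with
\begin{equation}\label{e-m}
16\left(\tfrac9{16}\right)^{m_0}\le a,
\end{equation}
and put $m_j=m_0+j$ for $j\ge1$.

The remaining choices are made in three stages: first all the curves, then all the tubes around them, and finally the defining function.

\subsection{A chain of cuspidal curves}

We will choose points $c_j\in\C^2$, radii $R_j>0$ and unitary $2\times2$ matrices $A_j$. Define the {\it $j$-th coordinates} $(x,y)$ on $\C^2$ by $z=c_j+R_jA_j(x,y)$, and set
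\begin{gather*}
\gamma_j(\zeta)=c_j+R_jA_j(\zeta^{m_j},\zeta^{m_j+1}),\qquad
\Gamma_j=\gamma_j(\C)=\{x^{m_j+1}=y^{m_j}\},\\
B_j=\{z\in\C^2:|z-c_j|<10R_j\}.
\end{gather*}
The map $\gamma_j:\C\to\Gamma_j$ is a homeomorphism. It is an immersion away from $0$, and its inverse on $\Gamma_j\setminus\{c_j\}$ is $y/x$.

Start with $c_1=0$, $R_1=1$, $A_1=I$. Given the first $j$ curves, put
$$
c_{j+1}=\gamma_j(\tfrac12).
$$
This is a smooth point of $\Gamma_j$. Choose $A_{j+1}$ so that its second column is tangent to $\Gamma_j$ at $c_{j+1}$. Then take $R_{j+1}$ so small that:
\begin{enumerate}
\item[(a)] $R_{j+1}\le2^{-m_j}R_j/100$;
\item[(b)] $|x|\le|y|/100$ on $\Gamma_j\cap B_{j+1}$, in the $(j+1)$-th coordinates;
\item[(c)] $B_{j+1}\cap\Gamma_{j-1}=\emptyset$, if $j\ge2$.
\end{enumerate}
Condition (b) can be met because $\Gamma_j$ is tangent to the new $y$-axis. On $\Gamma_{j+1}\cap B_{j+1}$ we have $|\zeta|<2$, hence $|y|\le2|x|$. So (b) implies
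\begin{equation}\label{e-meet}
\Gamma_j\cap\Gamma_{j+1}\cap B_{j+1}=\{c_{j+1}\}.
\end{equation}
For $j\ge2$, the point $c_{j+1}$ lies in $(\Gamma_j\cap B_j)\setminus\{c_j\}$. By \eqref{e-meet} at the previous step, it is not on $\Gamma_{j-1}$. Hence (c) can be met as well.

We have $|c_{j+1}-c_j|=\frac{\sqrt5}2\,2^{-m_j}R_j$. By (a), $B_{j+1}\subset B_j$, and the $c_j$ converge to a point $p$ with $|p-c_j|\le2^{1-m_j}R_j$. In particular,
$$
|p-c_{j+1}|\le R_{j+1}\le2^{-m_j}R_j/100.
$$
Thus the $j$-th coordinates of $p$ are within $2^{-m_j}/100$ of $(2^{-m_j},2^{-m_j-1})$, and so they satisfy $|x|>|y|$. By (b), $p\notin\Gamma_{j-1}$ for all $j\ge2$. We now translate the whole configuration so that $p=0$. Then
\begin{equation}\label{e-origin}
0\notin\Gamma_j,\qquad|c_j|\le2^{1-m_j}R_j\qquad(j\ge1).
\end{equation}

Define the compact sets
$$
D_j=\gamma_j(\ol\D),\qquad K_j=\Gamma_j\cap\{|z|\le R_j/2\}.
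$$
If $|\zeta|\ge1$, then $|\gamma_j(\zeta)|\ge\sqrt2R_j-|c_j|>R_j/2$. Therefore
\begin{equation}\label{e-core}
K_j\subset\gamma_j(\D).
\end{equation}
Moreover $D_j\subset B_j\cap\{|z|\le2R_j\}$. By (c) and \eqref{e-meet}, the discs $D_i$ and $D_j$ are disjoint when $|i-j|\ge2$, while
$$
D_j\cap D_{j+1}=\{\gamma_j(\tfrac12)\}=\{\gamma_{j+1}(0)\}.
$$

The discs accumulate only at $0$, so $D_j$ has positive distance from the compact set $\{0\}\cup\bigcup_{|i-j|\ge2}D_i$. Let $W_j$ be the closed neighbourhood of $D_j$ in $\C^n$ whose radius is a small positive number, less than a third of that distance. If the radii are small enough, then
\begin{equation}\label{e-W}
\begin{gathered}
0\notin W_j\subset\{|z|\le3R_j\},\qquad W_i\cap W_j=\emptyset\ \text{ for }|i-j|\ge2,\\
W_{j-1}\cap D_j\subset\gamma_j(\{|\zeta|<\tfrac15\}),\\
W_{j+1}\cap D_j\subset\gamma_j(\{|\zeta-\tfrac12|<\tfrac1{10}\}).
\end{gathered}
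\end{equation}
Here $W_0=\emptyset$. Put
$$
E_j=\{0\}\cup\bigcup_{i\ne j}W_i.
$$
This set is compact. By \eqref{e-origin}, \eqref{e-core} and \eqref{e-W},
\begin{equation}\label{e-rim}
\gamma_j(\partial\D)\cap(E_j\cup K_j)=\emptyset.
\end{equation}

\subsection{Estimates for discs in thin tubes}

Fix a smooth function $\kappa:\R\to[0,1]$ which is $0$ near $(-\infty,\frac14]$ and $1$ near $[\frac13,\infty)$. Let $C_1=2\sup|\kappa'|$. By \eqref{e-W}, the compact sets
\begin{align*}
Z_j^0&=\gamma_j(\{|\zeta|\le\tfrac14\})\cup\bigcup_{i<j}W_i,\\
Z_j^1&=\gamma_j(\{\tfrac13\le|\zeta|\le1\})\cup\{0\}\cup\bigcup_{i>j}W_i
\end{align*}
are disjoint from each other and from the annulus $\gamma_j(\{\frac14<|\zeta|<\frac13\})$. Near this annulus, $\kappa(|y/x|)$ is a smooth extension of $\kappa(|\zeta|)$. A partition of unity now gives a smooth function $\tau_j:\C^n\to[0,1]$ with
\begin{equation}\label{e-tau}
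\tau_j=0\text{ near }Z_j^0,\quad\tau_j=1\text{ near }Z_j^1,\quad
\tau_j(\gamma_j(\zeta))=\kappa(|\zeta|)\text{ for }|\zeta|\le1.
\end{equation}
In particular $d\tau_j=0$ on $E_j$.

\begin{lma}\label{l-tube}
For each $j$ there is an open set $T_j$, with $K_j\subset T_j\subset W_j$, such that every holomorphic map $f:\D\to\C^n$ with image in $E_j\cup T_j$ satisfies
$$
|\nabla(\tau_j\circ f)(0)|\le C_1.
$$
\end{lma}

\begin{proof}
Suppose not. Then for all large $l$ there is a holomorphic map $f_l$ of $\D$ into $E_j\cup\{\operatorname{dist}(\cdot,K_j)<1/l\}$ with $|\nabla(\tau_j\circ f_l)(0)|>C_1$. These maps are uniformly bounded. A subsequence converges locally uniformly to a holomorphic map $f$ with
\begin{equation}\label{e-limit}
f(\D)\subset E_j\cup K_j,\qquad|\nabla(\tau_j\circ f)(0)|\ge C_1.
\end{equation}
In particular, $f$ is nonconstant and $f(0)\notin E_j$. Since $E_j$ is closed, $f$ maps a neighbourhood of $0$ into $K_j\subset\Gamma_j$. As $\Gamma_j$ is algebraic, the identity theorem gives $f(\D)\subset\Gamma_j$.

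The function $g=\gamma_j^{-1}\circ f$ is continuous on $\D$ and holomorphic outside the discrete set $f^{-1}(c_j)$. Hence it is holomorphic. We have $|g(0)|<1$ by \eqref{e-core}, and $g$ omits the unit circle by \eqref{e-rim}. So $g(\D)\subset\D$ and $|g'(0)|\le1$. By \eqref{e-tau}, $\tau_j\circ f=\kappa(|g|)$. Thus $|\nabla(\tau_j\circ f)(0)|\le\sup|\kappa'|=C_1/2$, which contradicts \eqref{e-limit}.
\end{proof}

\subsection{The defining function}

Let $P_j$ be the polynomial on $\C^2$ given in the $j$-th coordinates by $x^{m_j+1}-y^{m_j}$. By \eqref{e-origin}, $P_j(0)\neq0$. Multiplying $P_j$ by the exponential of an affine function, we get an entire function $Q_j$ with zero set $\Gamma_j$ such that $Q_j=1+O(|z|^2)$ at $0$. Define
$$
L_j=\log\big(|Q_j(z_1,z_2)|^2+|z'|^2\big),\qquad\psi_j=a(|z|^2-4R_j^2).
$$
The function $L_j$ is plurisubharmonic on $\C^n$, smooth off $\Gamma_j$, and equal to $-\infty$ on $\Gamma_j$. It is $O(|z|^2)$ at $0$. The compact set $\{|z|\le R_j/2\}\setminus T_j$ does not meet $\Gamma_j$. So we can choose $\e_j>0$ such that
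\begin{align}
\e_j\Big(1+\max_{|z|\le4R_j}L_j\Big)&\le aR_j^2,\label{e-eps1}\\
\e_jL_j&\le2^{-j-2}|z|^2&&\text{on }\{|z|\le4R_j\},\label{e-eps2}\\
\e_jL_j&\ge-2^{-j-2}|z|^2&&\text{on }\{|z|\le R_j/2\}\setminus T_j.\label{e-eps3}
\end{align}
Since $L_j(0)=0$, \eqref{e-eps1} implies $\e_j\le aR_j^2$.

Next we take a regularized maximum of $\psi_j$ and $\e_jL_j$. Let $\theta:\R\to\R$ be smooth and convex, with $\theta(s)=0$ for $s\le-1$ and $\theta(s)=s$ for $s\ge1$. Set $\theta(-\infty)=0$, and put
$$
w_j=\psi_j+\e_j\,\theta(L_j-\psi_j/\e_j).
$$
The function $(s,t)\mapsto t+\e_j\theta((s-t)/\e_j)$ is convex and nondecreasing in each variable. Hence $w_j$ is plurisubharmonic. It is smooth on $\C^n$, because $w_j=\psi_j$ near $\Gamma_j$. Moreover,
\begin{equation}\label{e-w}
\max(\e_jL_j,\psi_j)\le w_j\le\max(\e_jL_j,\psi_j+\e_j).
\end{equation}
Finally, let
$$
v_j=\chi(|z|^2/R_j^2)\,w_j,\qquad u=|z|^2+\sum_{j\ge1}v_j.
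$$

\begin{lma}\label{l-u}
The function $u$ has the following properties.
\begin{enumerate}
\item[(i)] It is a continuous plurisubharmonic exhaustion function of $\C^n$ with $u(0)=0$. On $\C^n\setminus\{0\}$ it is smooth and $\ddb u\ge\frac12\ddb|z|^2$.
\item[(ii)] $u\ge\frac12|z|^2$ outside $\bigcup_jT_j$.
\item[(iii)] $u+\frac12|z|^2<0$ on $\gamma_j(\ol\D_{3/4})$ for every $j$.
\end{enumerate}
\end{lma}

\begin{proof}
(i) The function $v_j$ is supported in $\{|z|\le4R_j\}$. By \eqref{e-eps1} and \eqref{e-w},
\begin{equation}\label{e-v}
v_j(0)=0,\qquad-4aR_j^2\le v_j\le13aR_j^2.
\end{equation}
So the series converges uniformly, it is locally finite away from $0$, and $u(0)=0$. Also $u=|z|^2$ for $|z|\ge4$.

On $\{|z|<3R_j\}$, the function $v_j=w_j$ is plurisubharmonic. On the shell $\{3R_j\le|z|\le4R_j\}$ we have $\psi_j\ge5aR_j^2\ge\e_j(1+L_j)$, so $w_j=\psi_j$ there. After scaling, \eqref{e-a} gives $\ddb v_j\ge-\frac12\ddb|z|^2$ on this shell. The shells are pairwise disjoint by (a). Hence
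$$
\ddb\Big(|z|^2+\sum_{j\le N}v_j\Big)\ge\tfrac12\ddb|z|^2
$$
on $\C^n$ for every $N$, and (i) follows.

(ii) Let $z\notin\bigcup_jT_j$. If $|z|\le R_j/2$, then $v_j(z)\ge-2^{-j-2}|z|^2$ by \eqref{e-eps3} and \eqref{e-w}. If $|z|\ge4R_j$, then $v_j(z)=0$. There is at most one $j$ with $R_j/2<|z|<4R_j$, and for this $j$, \eqref{e-v} gives
$$
v_j(z)\ge-16a|z|^2\ge-\tfrac14|z|^2.
$$
Since $\sum_{j\ge1}2^{-j-2}=\frac14$, we obtain (ii).

(iii) Let $z\in\gamma_j(\ol\D_{3/4})$. By \eqref{e-origin}, $|z|\le4(3/4)^{m_j}R_j$. So $|z|^2\le aR_j^2$ by \eqref{e-m}. Since $z\in\Gamma_j$,
$$
v_j(z)=\psi_j(z)\le-3aR_j^2.
$$
For $i<j$ we have $|z|\le R_i$, hence $\psi_i(z)+\e_i<0$. Then \eqref{e-eps2} and \eqref{e-w} give $v_i(z)\le2^{-i-2}|z|^2$. By \eqref{e-v} and (a), $\sum_{i>j}v_i(z)\le\frac12aR_j^2$. Altogether,
$$
u(z)+\tfrac12|z|^2\le\tfrac74aR_j^2-3aR_j^2+\tfrac12aR_j^2<0.
$$
\end{proof}

\section{Completeness of the Kobayashi distance and a path of finite length}

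By Sard's theorem, there is $t\in(0,\frac12)$ such that $-t$ is a regular value of the smooth function $u/|z|^2$ on $\C^n\setminus\{0\}$. Put
$$
\rho=u+t|z|^2.
$$
The set $\bigcup_j\gamma_j(\ol\D_{3/4})$ is connected, because $\gamma_j(\frac12)=\gamma_{j+1}(0)$. By Lemma \ref{l-u}(iii), $\rho$ is negative on it. Let $\Omega$ be the component of $\{\rho<0\}$ which contains this set. Let $\sigma$ be the path which runs through the arcs $\gamma_j|_{[0,1/2]}$, $j=1,2,\dots$, in order. Then $\sigma$ converges to $0$. As $\rho(0)=0$, we have $0\in\partial\Omega$. By Lemma \ref{l-u}(ii),
\begin{equation}\label{e-inside}
\Omega\subset\bigcup_jT_j\subset\{|z|\le3\}.
\end{equation}

We prove completeness by means of functions which blow up at the boundary. Call a smooth real function $\phi$ on a complex manifold $M$ {\it admissible} if there is a constant $C$ such that
$$
|\nabla(\phi\circ f)(0)|\le C\quad\text{for every holomorphic map }f:\D\to M.
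$$

\begin{lma}\label{l-blowup}
For every $q\in\partial\Omega$ there is an admissible function $\phi$ on $\Omega$ such that $|\phi(z)|\to\infty$ as $z\to q$.
\end{lma}

\begin{proof}
{\bf Case 1}: $q=0$. Let $\phi=\sum_i\tau_i$. By \eqref{e-tau}, on $W_j$ we have $\tau_i=1$ for $i<j$ and $\tau_i=0$ for $i>j$. Thus
\begin{equation}\label{e-phi}
\phi=j-1+\tau_j\quad\text{on the open set }T_j.
\end{equation}
By \eqref{e-inside}, $\phi$ is smooth on $\Omega$. Let $f:\D\to\Omega$ be holomorphic, and choose $j$ with $f(0)\in T_j$. By \eqref{e-inside}, $f(\D)\subset E_j\cup T_j$. Lemma \ref{l-tube} and \eqref{e-phi} give $|\nabla(\phi\circ f)(0)|\le C_1$. Since $C_1$ is independent of $j$, the function $\phi$ is admissible.

For each $N$, the compact set $W_1\cup\dots\cup W_N$ does not contain $0$, and $\phi\ge N$ at all points of $\Omega$ outside it. Hence $\phi(z)\to\infty$ as $z\to0$.

{\bf Case 2}: $q\ne0$. Near $q$, the function $\rho$ is smooth and strictly plurisubharmonic, and $\rho(q)=0$. Let $h$ be its Levi polynomial at $q$. Then $h$ is holomorphic, $h(q)=0$, and there are $c,r>0$ with
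$$
-\operatorname{Re}h(z)\ge c|z-q|^2>0\quad\text{on }\Omega\cap\{|z-q|<r\}.
$$
Let $\eta$ be a cutoff function supported in $\{|z-q|<r/2\}$ and equal to $1$ near $q$. Put $\phi=\eta\log(-\operatorname{Re}h)$, extended by zero. Then $\phi\to-\infty$ at $q$.

Let $f:\D\to\Omega$ be holomorphic with $f(0)\in\operatorname{supp}\eta$. By \eqref{e-inside} and Cauchy's estimate, $|f'|\le6$ on $\D_{1/2}$. So $f(\D_s)\subset\{|z-q|<r\}$ for $s=\min(\frac12,\frac r{12})$. The function $-\operatorname{Re}h\circ f$ is positive and harmonic on $\D_s$. By Harnack's inequality, the gradient of its logarithm at $0$ has length at most $2/s$. Also, $\log(-\operatorname{Re}h)$ is bounded on $\Omega\cap\operatorname{supp}d\eta$. Hence $\phi$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
(1) By Lemma \ref{l-u}(i), $\rho$ is a continuous plurisubharmonic exhaustion function which is smooth and strictly plurisubharmonic off $0$. On $\{\rho=0\}\setminus\{0\}$ we have
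$$
d\rho=|z|^2\,d(u/|z|^2)\ne0
$$
by the choice of $t$. So $\rho$ is a smooth strictly plurisubharmonic defining function for $\Omega$ near each point of $\partial\Omega\setminus\{0\}$.

(2) Being bounded, $\Omega$ is hyperbolic. A sequence which leaves every compact subset of $\Omega$ has a subsequence converging to a boundary point. By Lemmas \ref{l-blowup} and \ref{l-criterion}, $\Omega$ is complete hyperbolic.

(3) Let $F$ be a $k$-jet pseudometric on $\Omega$ of curvature at most $-1$. Each arc of $\sigma$ has finite length, since $F$ is locally bounded. When $m_j>k$, Lemma \ref{l-cusp} applies to $\gamma_j:\D_{3/4}\to\Omega$ and gives
$$
\int_0^{1/2}\lambda_{\gamma_j}(s)\,ds\le\frac{13}2\left(\frac34\right)^{\frac{m_0+j}k-1}.
$$
The right side is summable in $j$, so $\sigma$ has finite length. A divergent path has infinite length in a complete metric. Hence the last assertion of the theorem follows from the case $k=1$.
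\end{proof}

\begin{rem}
The discs $\gamma_j(\D_{3/4})$ shrink to $0$. So the proof of (3) needs the curvature bound only on the part of $\Omega$ in an arbitrarily small neighbourhood of $0$.
\end{rem}

\section{A Stein domain with no negatively curved metric}

In this section we prove Theorem \ref{t-cubic}. Let $P=y^2-x^3-y^3$, so that $M=\{|P|<\frac1{10}\}$. The critical values of $P$ are $0$ and $\frac4{27}$. The projective closure of every fibre meets the line at infinity transversally in three points. Hence for $0<|t|\le\frac1{10}$, the fibre $\{P=t\}$ is an elliptic curve with three punctures. The fibre $\{P=0\}$ is a cuspidal cubic, with normalization
$$
\gamma:\mathbb P^1\setminus\{s^3=-1\}\to\C^2,\qquad
\gamma(s)=\Big(\frac{s^2}{1+s^3},\frac{s^3}{1+s^3}\Big).
$$
Thus the fibres over $|t|\le\frac1{10}$ are connected and contain no nonconstant entire curve. Since $P$ is an open map, $M$ is connected. It is pseudoconvex, and therefore Stein.

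The next lemma is proved by the method of Brody \cite{Brody} and Green \cite{Green}.

\begin{lma}\label{l-cubic}
$M$ is complete hyperbolic.
\end{lma}

\begin{proof}
Embed $M$ in $\mathbb P^2\times\C$ by $(x,y)\mapsto([1:x:y],P(x,y))$, and fix a Hermitian metric on $\mathbb P^2\times\C$. The closure $\ol M$ is compact and is contained in
$$
\{([Z_0:Z_1:Z_2],t):\ Z_0Z_2^2-Z_1^3-Z_2^3=tZ_0^3,\ |t|\le\tfrac1{10}\}.
$$
We claim that, in this metric,
\begin{equation}\label{e-brody}
|f'(0)|\le C\quad\text{for all holomorphic }f:\D\to M.
\end{equation}
Otherwise, Brody's reparametrization lemma gives a nonconstant holomorphic map $\C\to\ol M$ which is a locally uniform limit of discs in $M$. Its $t$-component is bounded, hence constant. By Hurwitz's theorem, its image either lies in $\{Z_0=0\}$ or avoids this set. In the first case the image is finite. In the second case we get a nonconstant entire curve in a fibre of $P$. Both are impossible, so \eqref{e-brody} holds. In particular $M$ is hyperbolic.

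By the Schwarz--Pick lemma, $\phi_1=-\log(\frac1{100}-|P|^2)$ is admissible. We check that
$$
\phi_2=\log\log(3+|x|^2+|y|^2)
$$
is admissible too. Let $q\in\ol M\cap\{Z_0=0\}$. Then $Z_1(q)\ne0$. Choose neighbourhoods $U'\Subset U\Subset\{Z_1\neq0\}$ of $q$ such that $h=Z_0/Z_1$ satisfies $|h|<\frac12$ on $U$. On $U\cap M$ we have $h\ne0$ and
$$
\log(3+|x|^2+|y|^2)=-2\log|h|+b,
$$
where $b=\log(1+3|h|^2+|Z_2/Z_1|^2)\ge0$ is smooth on $\ol U$.

Apply \eqref{e-brody} to the compositions of $f$ with automorphisms of $\D$. We find $r>0$ such that $f(\D_r)\subset U$ for every $f:\D\to M$ with $f(0)\in U'$. For such $f$, the function $-\log|h\circ f|$ is positive and harmonic on $\D_r$. Harnack's inequality and \eqref{e-brody} now bound $|\nabla(\phi_2\circ f)(0)|$ independently of $f$. Finitely many of the sets $U'$ cover $\ol M\cap\{Z_0=0\}$. On the rest of $\ol M$ the differential $d\phi_2$ is bounded, and \eqref{e-brody} applies directly. So $\phi_2$ is admissible.

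The sum $\phi_1+\phi_2$ is an admissible exhaustion function of $M$. Lemma \ref{l-criterion} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cubic}]
In view of Lemma \ref{l-cubic}, it remains to exclude a Finsler metric $F$ of curvature at most $-1$. Suppose one exists. On $G=\{s\in\C:s(1+s^3)\ne0\}$ the map $\gamma$ is an immersion into $M$, since $y/x=s$. So $\lambda_\gamma>0$ on $G$, and
$$
H=\log\lambda_\gamma+\log|1+s^3|-\log|s|
$$
is subharmonic there.

The points $\gamma(0)=(0,0)$ and $\gamma(\infty)=(0,1)$ lie in $M$, and $F$ is locally bounded. Hence $\lambda_\gamma=O(|s|)$ at $0$ and $\lambda_\gamma=O(|s|^{-2})$ at $\infty$. If $s_0^3=-1$ and $s$ is near $s_0$, then Lemma \ref{l-ahlfors}, on the disc with centre $s$ and radius $|s-s_0|$, gives $\lambda_\gamma(s)\le2/|s-s_0|$. So $H$ is bounded above on $G$. It extends to a subharmonic function on $\C$ which is bounded above, and therefore it is constant. Then $\log\lambda_\gamma$ is harmonic on $G$, which contradicts $\Delta\log\lambda_\gamma\ge\lambda_\gamma^2>0$.
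\end{proof}

\appendix
\section{Two classical lemmas}

The first lemma is the Ahlfors lemma \cite{Ahlfors} for metrics which need not be smooth; see also \cite{Demailly}.

\begin{lma}\label{l-ahlfors}
Suppose $\log\lambda$ is subharmonic on $\D_r$ and $\Delta\log\lambda\ge\lambda^2$ in the sense of distributions. Then $\lambda(\zeta)\le2r/(r^2-|\zeta|^2)$.
\end{lma}

\begin{proof}
Fix $r'<r$. Let $w$ be the convolution of $\log\lambda$ with a radial mollifier of radius less than $r-r'$. Then $w$ is smooth near $\ol\D_{r'}$ and $w\ge\log\lambda$. By Jensen's inequality, $\Delta w\ge e^{2w}$. The function $w_0=\log\big(2r'/(r'^2-|\zeta|^2)\big)$ satisfies $\Delta w_0=e^{2w_0}$ and tends to $+\infty$ at $\partial\D_{r'}$. So $w-w_0$ has an interior maximum, at which $e^{2w}-e^{2w_0}\le\Delta(w-w_0)\le0$. Hence $\log\lambda\le w\le w_0$ on $\D_{r'}$. Now let $r'\to r$.
\end{proof}

\begin{lma}\label{l-criterion}
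Let $M$ be a hyperbolic manifold. Suppose that, for each sequence which leaves every compact subset of $M$, some admissible function is unbounded on the sequence. Then $M$ is complete hyperbolic.
\end{lma}

\begin{proof}
Let $\phi$ be admissible with constant $C$. Composing with automorphisms of $\D$, we get $|\nabla(\phi\circ f)(\zeta)|\le C/(1-|\zeta|^2)$ for every holomorphic $f:\D\to M$. Summing along chains of discs shows that $\phi$ is Lipschitz for the Kobayashi distance. By the hypothesis, every set which is bounded in this distance is relatively compact. The distance induces the topology of $M$, so it is complete.
\end{proof}

\end{document}
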